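\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{\textbf{Exact Asymptotics for the Square Variation of Set-Indexed Partial Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attach independent, identically distributed random variables of mean zero and variance $\sigma^2$ to the points of $\Z^d$, $d\ge2$, and let $S(A)$ be their smoothed sum over a set $A$. We maximize $\sum_A S(A)^2$ over disjoint subsets of a cube of side $N$, drawn from a prescribed family. The maximum is almost surely asymptotic to $c\,\sigma^2N^d\ln\ln N$. The constant is $c=2$ for axis-parallel boxes in every dimension, $c=2d$ for rotated boxes, simplices or ellipsoids, and $c=4$ for arbitrary convex sets in the plane. In general $c=2+p(G)$, where $G$ is the linear group that generates the shapes and $p(G)$ is the Benoist--Kobayashi exponent of its action on $\R^d$. We also obtain the exact variation of the Brownian sheet and the square variation of the multivariate uniform empirical process.
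\end{abstract}

\section{Introduction}

Consider independent, identically distributed random variables $X_1,X_2,\ldots$ of mean zero and variance $\sigma^2$. By the law of the iterated logarithm \cite{HW}, the ratio $|X_1+\cdots+X_N|^2/(N\ln\ln N)$ almost surely has upper limit $2\sigma^2$. Lewko and Lewko \cite{LL} found a variational form of this law in which the upper limit becomes a limit. Assuming a moment of order $2+\delta$, they proved that almost surely
\begin{equation}\label{LL}
\max_{\pi}\sum_{I\in\pi}\Big|\sum_{i\in I}X_i\Big|^2\sim 2\sigma^2N\ln\ln N,
\end{equation}
where $\pi$ ranges over the partitions of $\{1,\ldots,N\}$ into intervals.

This paper solves the corresponding problem in every dimension $d\ge2$. One must now decide which sets replace the intervals, and the constant turns out to depend on this choice.

Index the variables by $\Z^d$ and put $\xi(x)=X_i$ for $x\in i+(-1,0]^d$. The usual smoothed partial sum over a set $A$ is $S(A)=\int_A\xi(x)\,dx$. A \emph{body} is a nonempty bounded open convex set. A \emph{packing} of $Q$ is a finite family of pairwise disjoint bodies contained in $Q$. Given a family $\cA$ of bodies, we set $Q_N=(0,N)^d$ and
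\[
V_N(\cA)=\sup\Big\{\sum_{A\in\pi}S(A)^2:\ \pi\subset\cA\text{ is a packing of }Q_N\Big\}.
\]

\begin{theorem}\label{thm:concrete}
Let $\{X_i\}_{i\in\Z^d}$ be independent and identically distributed, with mean zero and variance $0<\sigma^2<\infty$. Then $V_N(\cA)\sim c\,\sigma^2N^d\ln\ln N$ almost surely, where:
\begin{itemize}
\item[(a)] $c=2$ for axis-parallel boxes, with either arbitrary or integer corners;
\item[(b)] $c=2d$ for boxes of arbitrary orientation, for simplices, for ellipsoids, and for polytopes with at most $m$ facets ($m>d$ fixed);
\item[(c)] $c=4$ for the family of all bodies in the plane.
\end{itemize}
\end{theorem}

For a box with integer corners $S(A)$ is an ordinary sum, and any packing by such boxes extends to a partition. So (a) says that (\ref{LL}) holds for partitions of $\{1,\ldots,N\}^d$ into boxes, with $N^d$ in place of $N$ and with the same constant. Letting the boxes rotate multiplies the answer by exactly $d$.

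These constants are instances of one formula. Let $G\subset SL_d(\R)$ be a closed connected subgroup that is stable under transposition. Let $\mathfrak g$ be its Lie algebra and $\mathfrak p$ the space of symmetric matrices in $\mathfrak g$. For an operator $T$ with real spectrum, let $\tau(T)$ be the sum of its positive eigenvalues, with multiplicity. Define
\[
p(G)=\max_{0\ne H\in\mathfrak p}\frac{\tau(\ad H)}{\tau(H)},
\]
where $\ad H$ acts on $\mathfrak g$, and $p(G)=0$ if $\mathfrak p=0$. Benoist and Kobayashi \cite{BK} introduced this exponent to describe the integrability of the matrix coefficients of $G$ on $L^2(\R^d)$.

Let $B$ be the open unit ball. A \emph{$G$-ellipsoid} is a set $E=x+rgB$ with $r>0$ and $g\in G$, and $\Lambda E$ denotes its concentric dilate. We call a family $\cA$ of bodies a \emph{$G$-class} if it is invariant under integer translations and the following hold for some $\Lambda\ge1$ and $0<\beta<1$.
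\begin{itemize}
\item[(i)] Every $A\in\cA$ satisfies $E\subset A\subset\Lambda E$ for some $G$-ellipsoid $E$. Conversely, every $G$-ellipsoid $E$ containing a unit ball satisfies these inclusions for some $A\in\cA$.
\item[(ii)] For every ellipsoid $E$ and $0<\eta\le1$, there are at most $\exp(\Lambda\eta^{-\beta})$ pairs of Borel sets $A^-\subset A^+$, each with $|A^+\setminus A^-|\le\eta|E|$, such that every member of $\cA$ inside $E$ lies between the two sets of some pair.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\{X_i\}$ be as in Theorem \ref{thm:concrete} and let $\cA$ be a $G$-class. Then almost surely
\[
V_N(\cA)\sim\big(2+p(G)\big)\,\sigma^2N^d\ln\ln N.
\]
\end{theorem}

Appendix \ref{app:ex} deduces Theorem \ref{thm:concrete} from this. It also shows that products of simplices give twice the dimension of the largest factor, and that the double cones of Minkowski space give the constant $d$. Condition (ii) fails for the family of all bodies when $d\ge3$, and we make no claim about that family.

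The same method gives two further results. Let $W$ be Gaussian white noise on $\R^d$, and put $\Psi(x)=x^2/\big(2\ln\ln(e^e+1/|x|)\big)$, with $\Psi(0)=0$.

\begin{theorem}\label{thm:white}
Let $\cA$ be a countable $G$-class invariant under dilation by $2$ and by $1/2$. Then almost surely
\[
\lim_{\delta\to0}\ \sup_\pi\sum_{A\in\pi}\Psi(W(A))=1+\frac{p(G)}2,
\]
where $\pi\subset\cA$ ranges over the packings of $Q_1$ by bodies of diameter at most $\delta$.
\end{theorem}

Take for $\cA$ the axis-parallel boxes with dyadic rational corners. By continuity the restriction on the corners can be dropped. Thus the exact $\Psi$-variation of the Brownian sheet on the unit cube equals $1$ in every dimension.

\begin{theorem}\label{thm:emp}
Let $U_1,U_2,\ldots$ be independent and uniform on $Q_1$, and let $\nu_n(A)=\#\{i\le n:U_i\in A\}-n|A|$. For a $G$-class $\cA$ invariant under all dilations,
\[
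\frac{\sup_\pi\sum_{A\in\pi}\nu_n(A)^2}{n\ln\ln n}\xrightarrow{p}2+p(G),
\]
where $\pi\subset\cA$ ranges over the packings of $Q_1$.
\end{theorem}

If this last supremum is not measurable, the convergence is in outer probability.

\subsection{Previous Work}

In one dimension, Taylor \cite{T} found the exact $\Psi$-variation of Brownian motion. Qian \cite{Q} found the order of the square variation of partial sums and of the empirical process, and the constant for partial sums is due to \cite{LL}.

In several dimensions, Wichura \cite{Wi} proved a law of the iterated logarithm for sums over boxes with independently growing sides. It requires an extra logarithmic moment, and its constant is $2d$ in place of $2$. Bass and Pyke \cite{BP} and Bass \cite{Ba} proved set-indexed laws under entropy conditions like (ii). These results bound one sum at a time. Variation over all partitions into rectangles is the controlled variation of Friz and Victoir \cite{FV}. To our knowledge, its exact growth was not known for $d\ge2$, and for rotated boxes not even its order was known.

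The upper bounds in \cite{T,LL} estimate the total length of \emph{all} intervals with an unusually large sum. That approach cannot be carried over. Axis-parallel boxes come in about $(\ln N)^d$ dyadic shapes, which leads to the constant $2d$ instead of $2$. For rotated boxes the number of shapes is a power of $N$, which leads to $\ln N$ instead of $\ln\ln N$. One has to use the fact that exceptional sets of different shapes obstruct one another.

We do so by counting packings. Roughly, if bodies of equal volume fill a fraction $\rho$ of the cube, then there are only $\rho^{-1-p(G)/2}$ choices per body, however many shapes are available (Lemma \ref{lem:count}). Gaussian tails turn this into a gain of $(2+p(G))\ln(1/\rho)$ per unit volume. About $\ln N$ volume scales share the cube, so the relevant $\rho$ is $1/\ln N$.

Several ingredients are borrowed. The count uses the branching method of Kleitman and Winston \cite{KW}, and it parallels the enumeration of crossing-free graphs in \cite{ACNS}. Its geometric input combines a second moment argument in the style of C\'ordoba \cite{Co} with Herz's bound for convolution operators \cite{He}. The truncation scheme in our chaining is that of Bass \cite{Ba}; see also Ossiander \cite{Os}. Filling space scale by scale for the lower bound goes back to \cite{T,LL}. A related problem, on tilings by randomly available dyadic rectangles, is studied in \cite{AHKWW}.

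\subsection{Notation}

We write $|A|$ for Lebesgue measure, $\#F$ for cardinality, $\I$ for indicators, and $X$ for a copy of the $X_i$. By scaling we take $\sigma=1$. Once and for all we fix numbers
\[
1+p(G)/2<\gamma_0<\gamma,\qquad \kappa=\gamma_0-1,\qquad \theta=1/(2\gamma_0).
\]
Positive constants $C,c$ may change from line to line. They depend on these numbers, on $G$ and on $\cA$. Further dependence is shown by subscripts.

\section{The Upper Bound}

Our aim here is the following half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
Almost surely, $\limsup_{N\to\infty}V_N(\cA)/(N^d\ln\ln N)\le2+p(G)$.
\end{theorem}

We first label each body by an ellipsoid from a discrete family and count the packings of labels. The count shows that, in any packing, bodies with exceptional sums occupy little volume. We then treat the small and the large values of the $X_i$ separately.

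\subsection{The Labels}

For $g\in G$, let $e^{t(g)}$ be the product of those singular values of $g$ that exceed $1$. This is the largest norm of an exterior power of $g$, so $t(gh)\le t(g)+t(h)$. Also $t(g^{-1})=t(g)$, since $\det g=1$. Working in the principal axes of $gB$, we find for all $x$ that
\begin{equation}\label{vol}
|B\cap(x+gB)|\le Ce^{-t(g)},\qquad |B+gB|\le Ce^{t(g)}.
\end{equation}
The set $\Omega_R=\{g\in G:t(g)\le R\}$ is compact, and its elements have singular values in $[e^{-R},e^R]$. Choose a maximal set $\Gamma\subset G$ such that $t(g^{-1}h)>2$ for distinct $g,h\in\Gamma$. For $g\in\Gamma$, the sets $g\Omega_1$ are disjoint and the sets $g\Omega_2$ cover $G$.

The group enters our proofs only through the next lemma, which is proved in Appendix \ref{app:net}.

\begin{lemma}\label{lem:net}
\begin{itemize}
\item[(a)] For finite $F\subset\Gamma$ and $R\ge0$, at most $Ce^{\kappa R}\#F$ pairs $(g,h)\in F^2$ have $t(g^{-1}h)\le R$.
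\item[(b)] For $R\ge3$ we have $\#(\Gamma\cap\Omega_R)\ge ce^{p(G)R}$.
\item[(c)] For each $g\in G$, at most $C_R$ elements $h\in\Gamma$ have $t(g^{-1}h)\le R$.
\end{itemize}
\end{lemma}

Given $v>0$, choose $r$ with $|rB|=v$ and let
\[
\cE_v=\{rg(k+B):g\in\Gamma,\ k\in\Z^d\}.
\]
We call these ellipsoids \emph{labels}, and we call $g$ the \emph{shape} of the label. A point lies in at most $3^d$ members of $\cE_v$ of a given shape.

Every $h\in G$ satisfies $e^{-2}gB\subset hB\subset e^2gB$ for some $g\in\Gamma$. Hence, by (i) and after increasing $\Lambda$, we can assign to each $A\in\cA$ an integer $j$, its \emph{level}, and a label $E(A)\in\cE_{2^j}$ with
\[
E(A)\subset A\subset\Lambda E(A).
\]
Disjoint bodies receive disjoint labels.

\subsection{Counting Packings}

Throughout this subsection $Q$ is a bounded open set of volume $nv$. It contains finitely many members of $\cE_v$.

\begin{lemma}\label{lem:cross}
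Let $\cF$ be a nonempty set of labels from $\cE_v$ contained in $Q$. Then some member of $\cF$ meets at least $c_0(\#\cF/n)^{1+1/\kappa}$ members of $\cF$, itself included.
\end{lemma}

\begin{proof}
Put $M=\#\cF/n$, and let $m(x)$ be the number of members containing $x$. Then $\int m=Mnv$, and Cauchy--Schwarz gives
\begin{equation}\label{L2}
\sum_{E,E'\in\cF}|E\cap E'|=\int m^2\ge M^2nv.
\end{equation}
Call a pair $(E,E')$ \emph{near} if its shapes satisfy $t(g^{-1}h)\le R$. By Lemma \ref{lem:net}(a), at most $C_1e^{\kappa R}m(x)$ near pairs have $x\in E\cap E'$.

If $M\le2C_1$, the lemma is trivial for small $c_0$. Otherwise choose $R$ so that $2C_1e^{\kappa R}=M$. The near pairs then contribute at most $M^2nv/2$ to (\ref{L2}). By (\ref{vol}), any other pair contributes at most $Cve^{-R}$. So at least $cM^2ne^R\ge cM^{2+1/\kappa}n$ ordered pairs intersect. Now divide by $\#\cF=Mn$.
\end{proof}

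\begin{lemma}\label{lem:count}
For $z\ge0$, the sum over all packings $\pi\subset\cE_v$ of $Q$, including the empty one, satisfies
\[
\sum_\pi e^{-z\#\pi}\le\exp\big(Cne^{-z/\gamma_0}\big).
\]
\end{lemma}

In particular, taking $e^{-z}=(k/n)^{\gamma_0}$, there are at most $(Cn/k)^{\gamma_0k}$ packings with $k$ members.

\begin{proof}
Put $\lambda=e^{-z}$ and $C_2=\max\{2,(2\kappa+1)/c_0\}$. Since $\#\pi\le n$, replacing a value $\lambda>1/C_2$ by $1/C_2$ changes the sum by a factor at most $C_2^n$. So we may assume $\lambda\le1/C_2$. Define
\[
a_0=n\lambda^{-\kappa/(1+\kappa)},\qquad f(a)=C_2\lambda\min\big\{1,(a/a_0)^{-1-1/(2\kappa)}\big\}.
\]
The function $f$ is nonincreasing and at most $1$, and $\int_0^\infty f=C_2(1+2\kappa)n\lambda^{1/\gamma_0}$.

For a set $\cF$ of labels in $Q$, let $P(\cF)$ be the sum of $\lambda^{\#\pi}$ over the packings $\pi\subset\cF$. We show by induction on $a=\#\cF$ that $P(\cF)\le\exp\int_0^af$. This is clear for $a=0$.

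Let $E$ be given by Lemma \ref{lem:cross}, and let $\mathcal N$ be the set of members of $\cF$ that meet it. A packing either omits $E$, or contains $E$ and no other member of $\mathcal N$. Therefore
\[
P(\cF)=P(\cF\setminus\{E\})+\lambda P(\cF\setminus\mathcal N)\le\big(e^{-f(a)}+\lambda e^{-f(a)\#\mathcal N}\big)\exp\int_0^af.
\]
As $e^{-f(a)}\le1-f(a)/2$, it suffices to check that $\lambda e^{-f(a)\#\mathcal N}\le f(a)/2$.

For $a\le a_0$ this holds because $C_2\ge2$. For $u=a/a_0>1$ we have $\#\mathcal N\ge c_0\lambda^{-1}u^{1+1/\kappa}$, and so
\[
f(a)\#\mathcal N\ge(2\kappa+1)u^{1/(2\kappa)}\ge\Big(1+\frac1{2\kappa}\Big)\ln u.
\]
Hence $\lambda e^{-f(a)\#\mathcal N}\le\lambda u^{-1-1/(2\kappa)}\le f(a)/2$.
\end{proof}

\subsection{The Exceptional Bodies}

We shall need to control many sums attached to one body, and the following device handles them together. A \emph{test} is a triple $(D,\phi,w)$, where $D$ is a bounded Borel set, $\phi:\R\to\R$ is a bounded Borel function, and $w\ge0$. It \emph{applies} to $A$ if $D\subset A$ or if $\phi\ge0$. Its \emph{score} on $A$ is then
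\[
\int_{A\cap D}\phi(\xi(x))\,dx-|D|\psi(\phi)-w,\qquad\text{where }\psi(\phi)=\max\big\{0,\E[e^{\phi(X)}]-1\big\}.
\]
Suppose that each label carries a countable set of tests with $\sum e^{-w}\le1$. Let $Z(A)$ be the supremum of the scores of those tests of $E(A)$ that apply to $A$.

\begin{lemma}\label{lem:union}
For all $j$, $N$ and $z\ge0$, there is a random variable $M\ge0$ with
\[
\E[e^M]\le\exp\big(CN^d2^{-j}e^{-z/\gamma_0}\big)
\]
such that $\sum_{A\in\pi}(Z(A)-z)\le M$ for every packing $\pi\subset\cA$ of $Q_N$ by bodies of level $j$. In particular, at most $M$ members of such a packing have $Z(A)\ge z+1$.
\end{lemma}

\begin{proof}
Call a test \emph{signed} if its function takes a negative value. A \emph{configuration} consists of a packing $\{E_l\}\subset\cE_{2^j}$ of $Q_N$ and a test $(D_l,\phi_l,w_l)$ of each $E_l$, such that the sets $D_l$ of the signed tests are disjoint.

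Given a configuration, put $\Phi(x,\cdot)=\phi_l$ if $x$ lies in the set $D_l$ of a signed test. For all other $x$ put $\Phi(x,\cdot)=\max\{\phi_l:x\in D_l\}$, an empty maximum being zero. In both cases
\[
\E[e^{\Phi(x,X)}]\le1+\sum_l\I_{D_l}(x)\psi(\phi_l).
\]
Independence of the unit cells, together with H\"older's inequality inside each cell, gives
\[
\E\Big[\exp\int\Phi(x,\xi(x))\,dx\Big]\le\exp\int\ln\E[e^{\Phi(x,X)}]\,dx\le\exp\sum_l|D_l|\psi(\phi_l).
\]
Define $e^M$ to be the sum, over all configurations including the empty one, of
\[
\exp\Big(\int\Phi(x,\xi(x))\,dx-\sum_l\big(|D_l|\psi(\phi_l)+w_l+z\big)\Big).
\]
Summing first over the tests and then using Lemma \ref{lem:count} gives the bound on $\E[e^M]$.

Now take a packing $\{A_l\}$, and for each $l$ a test of $E(A_l)$ that applies to $A_l$. These form a configuration. Since the $A_l$ are disjoint, we have $\sum_l\I_{A_l\cap D_l}(x)\phi_l\le\Phi(x,\cdot)$ for every $x$. So the sum of the scores, less $z$ for each body, is at most $M$. The last assertion follows by passing to a subfamily.
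\end{proof}

For a body of level $j\ge3$, define its \emph{excess} by $Y(A)=\max\{0,Z(A)-\gamma\ln j\}$.

\begin{lemma}\label{lem:excess}
There are random variables $\varepsilon_J$, tending to zero almost surely as $J\to\infty$, with the following property. For every $N\ge1$ and every packing $\pi\subset\cA$ of $Q_N$ by bodies of level at least $J$,
\[
\sum_{A\in\pi}|A|\,e^{\theta Y(A)}\,\I_{Y(A)>0}\le\varepsilon_JN^d.
\]
\end{lemma}

\begin{proof}
Fix $j$ and $z\ge0$. For each $m$ with $n_m=2^{md-j}\ge1$, let $M_m$ be the variable of Lemma \ref{lem:union} for $N=2^m$. Then $\E[e^{M_m}]\le e^{n_m\mu}$, where $\mu=Ce^{-z/\gamma_0}$. This implies both $\E[M_m]\le n_m\mu$ and $\E[(M_m-n_m\mu)_+]\le1$. Hence $R_j(z)=\sup_mM_m/n_m$ satisfies
\[
\E[R_j(z)]\le\mu+\sum_m\min\{\mu,1/n_m\}\le C(1+z)e^{-z/\gamma_0}.
\]
Each $Q_N$ lies in some $Q_{2^m}$ with $2^m<2N$. So in any packing of any $Q_N$, the bodies of level $j$ with $Z(A)\ge z+1$ have total volume at most $CR_j(z)N^d$. We may therefore take
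\[
\varepsilon_J=C\sum_{j\ge J}\sum_{k\ge0}e^{\theta(k+1)}R_j(\gamma\ln j+k-1).
\]
Since $\gamma>\gamma_0$ and $\theta<1/\gamma_0$, we have $\E[\varepsilon_3]<\infty$. Thus the tails $\varepsilon_J$ tend to zero.
\end{proof}

\subsection{The Small Values}\label{sec:small}

We now choose the tests. Fix $0<\epsilon<1$ and a large integer $s_0$, which will depend only on $\epsilon$. Let $E$ be a label of level $j\ge3$, and put
\[
v=2^j,\qquad L=\ln j,\qquad b_s=2^{-(1+\beta)s}\sqrt{v/L},\qquad b=b_{s_0}.
\]
Apply (ii) to $\Lambda E$ with $\eta=4^{-s}\Lambda^{-d}$ for $s=0,1,\ldots$, and take successive unions of the inner sets and intersections of the outer sets. This gives, for each $A$ with label $E$, sets
\[
E\subset A_0^-\subset A_1^-\subset\cdots\subset A\subset\cdots\subset A_1^+\subset A_0^+\subset\Lambda E,\qquad|A_s^+\setminus A_s^-|\le4^{-s}v.
\]
The sets of index at most $s$ can be chosen in at most $\exp(C4^{\beta s})$ ways. For all these choices, and for both signs, we attach the following tests to $E$.
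\begin{itemize}
\item[(T1)] For $s=s_0$: $D=A_{s}^-$ and $\phi(u)=\pm\lambda u\,\I_{|u|\le b}$, where $\lambda=\sqrt{2\gamma L/|D|}$.
\item[(T2)] For $s>s_0$: $D=A_s^-\setminus A_{s-1}^-$ and $\phi(u)=\pm(u/b_s)\,\I_{|u|\le b_s}$.
\item[(T3)] For $s\ge s_0$: $D=A_s^+\setminus A_s^-$ and $\phi(u)=(|u|/b_s)\,\I_{b_{s+1}<|u|\le b_s}$.
\item[(T4)] For integers $a\ge0$: $D=\Lambda E$ and $\phi(u)=(a+1)\,\I_{|u|>e^ab}$.
\end{itemize}
We take $w=C4^{\beta s}$ in the first three cases and $w=a+2$ in the last. If $C$ is large, then $\sum e^{-w}\le1$. The tests built from the sets of $A$ all apply to $A$, so each has score at most $\gamma L+Y(A)$.

\begin{lemma}\label{lem:small}
If $s_0$ is large enough, then every $A\in\cA$ of sufficiently large level satisfies
\begin{equation}\label{small}
\Big|\int_A\xi\,\I_{|\xi|\le b}\Big|\le\big(\sqrt{2\gamma}+C\epsilon\big)\sqrt{|A|L}+CY(A)\sqrt{|A|}.
\end{equation}
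\end{lemma}

\begin{proof}
Write $Y=Y(A)$. By considering the index $s$ with $b_{s+1}<|\xi(x)|\le b_s$ at each point $x$, one checks that
\begin{equation}\label{chain}
\int_A\xi\,\I_{|\xi|\le b}=\int_{A_{s_0}^-}\xi\,\I_{|\xi|\le b}+\sum_{s>s_0}\int_{A_s^-\setminus A_{s-1}^-}\xi\,\I_{|\xi|\le b_s}+\sum_{s\ge s_0}\int_{A\setminus A_s^-}\xi\,\I_{b_{s+1}<|\xi|\le b_s}.
\end{equation}

In (T1) we have $|\phi|\le\lambda b\le\sqrt{2\gamma}\,2^{-s_0}$ and $\E[\phi(X)^2]\le\lambda^2$. Because $X$ has mean zero,
\[
|\E[\phi(X)]|\le\lambda b^{-1}\E[X^2\I_{|X|>b}].
\]
The right side is $o(\lambda^2)$ as $j\to\infty$, since $b\to\infty$ and $\lambda b\ge c_{s_0}$. So $\psi(\phi)\le(1+\epsilon)\lambda^2/2$ once $s_0$, and then $j$, is large. In other words, $|D|\psi(\phi)\le(1+\epsilon)\gamma L$. For large $j$ we also have $w\le\epsilon\gamma L$. The first term of (\ref{chain}) therefore has absolute value at most
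\[
\frac{(2+2\epsilon)\gamma L+Y}{\lambda}\le(1+\epsilon)\sqrt{2\gamma|A|L}+Y\sqrt{|A|}.
\]

In (T2) and (T3) we have $|\phi|\le1$. For (T2) this gives $\psi(\phi)\le|\E[\phi(X)]|+\E[\phi(X)^2]\le2b_s^{-2}$. For (T3) it gives $\psi(\phi)\le2\E[\phi(X)]\le2/(b_sb_{s+1})\le8b_s^{-2}$. In both cases $|D|\psi(\phi)\le8\cdot4^{\beta s}L$. So each remaining term of index $s$ in (\ref{chain}) has absolute value at most
\begin{equation}\label{link}
b_s\big(C4^{\beta s}L+Y\big)\le C2^{-(1-\beta)s}\sqrt{v/L}\,(L+Y).
\end{equation}
Since $\beta<1$, these terms add up to at most $\epsilon\sqrt{|A|/L}\,(L+Y)$ when $s_0$ is large.
\end{proof}

\subsection{The Large Values}

\begin{lemma}\label{lem:large}
Every $A\in\cA$ of level at least $3$ satisfies
\[
\Big(\int_A|\xi|\,\I_{|\xi|>b}\Big)^2\le C_{s_0}L\Big(|A|\,e^{\theta Y(A)}\I_{Y(A)>0}+\int_A\xi^2\,\I_{|\xi|>b}\Big).
\]
\end{lemma}

\begin{proof}
Write $Y=Y(A)$ and $m_a=|A\cap\{|\xi|>e^ab\}|$. In (T4), Chebyshev's inequality gives $\psi(\phi)\le e^{1-a}b^{-2}$, and so $|D|\psi(\phi)\le C_{s_0}L$. The bound on the score then yields
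\[
m_a\le C_{s_0}\Big(L+\frac{Y}{a+1}\Big)\qquad\text{for all }a\ge0.
\]
Choose $a=\lfloor\theta Y/4\rfloor$, so that $m_a\le C_{s_0}L$. By Cauchy--Schwarz,
\[
\Big(\int_A|\xi|\,\I_{|\xi|>e^ab}\Big)^2\le C_{s_0}L\int_A\xi^2\,\I_{|\xi|>b}.
\]
The range $b<|\xi|\le e^ab$ is empty unless $Y>0$. Its contribution to the integral is at most
\[
e^ab\,m_0\le C_{s_0}e^{\theta Y/4}\sqrt{|A|/L}\,(L+Y)\le C_{s_0}e^{\theta Y/2}\sqrt{|A|L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix a large $J$ and let $\pi\subset\cA$ be a packing of $Q_N$. A body of level below $J$ has $S(A)^2\le\Lambda^d2^J\int_A\xi^2$. By the strong law of large numbers, these bodies contribute $O(N^d)$ in total.

For the other bodies, $L\le\ln(d\log_2N)\sim\ln\ln N$. Their truncation heights $b$ are at least some number $h_J$, with $h_J\to\infty$ as $J\to\infty$. We add the bounds of Lemmas \ref{lem:small} and \ref{lem:large} using Minkowski's inequality, and then apply Lemma \ref{lem:excess} and the strong law. Almost surely,
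\[
\limsup_{N\to\infty}\Big(\frac{V_N(\cA)}{N^d\ln\ln N}\Big)^{1/2}\le\sqrt{2\gamma}+C\epsilon+C_{s_0}\big(\varepsilon_J+\E[X^2\I_{|X|>h_J}]\big)^{1/2}.
\]
Let $J\to\infty$, then $\epsilon\to0$, and finally $\gamma\to1+p(G)/2$.
\end{proof}

\section{The Lower Bound}

We turn to the other half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Almost surely, $\liminf_{N\to\infty}V_N(\cA)/(N^d\ln\ln N)\ge2+p(G)$.
\end{theorem}

As in \cite{LL}, it is enough to treat bounded variables. Indeed, $V_N(\cA)^{1/2}$ is a seminorm of the array. We can write $X_i$ as a bounded centered variable plus a centered variable of arbitrarily small variance, and Theorem \ref{thm:upper} bounds the effect of the second.

For later use, we allow $S$ in this section to be any of three processes:
\begin{itemize}
\item the smoothed sums of bounded variables of mean zero and variance one;
\item white noise;
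\item a Poisson process of unit intensity, minus Lebesgue measure.
\end{itemize}
Constants may now depend on the bound for the variables. Theorem \ref{thm:lower} follows from the next lemma and the Borel--Cantelli lemma.

\begin{lemma}\label{lem:fill}
Let $0<\epsilon<1/2$ and $y^2=(2+p(G))(1-\epsilon)\ln\ln N$. For large $N$, with probability at least $1-\exp(-c_\epsilon N^{d/2})$, there is a packing $\pi\subset\cA$ of $Q_N$ of total volume at least $(1-\epsilon)N^d$ whose members all satisfy
\[
S(A)>y\sqrt{|A|},\qquad|A|\ge1,\qquad\operatorname{diam}A\le\sqrt{dN}.
\]
\end{lemma}

Call $A$ \emph{good} if $S(A)>y\sqrt{|A|}$. We shall cover a small fraction of a cube by good bodies of one volume, and then repeat this over many scales. Put
\[
P=2+p(G),\qquad\ell=\ln\ln N,\qquad\eta=\frac{\epsilon}{6P},\qquad R=\frac{(1-\epsilon-3\eta)\ell}2,\qquad h=\lceil\ln^4N\rceil.
\]
By Lemma \ref{lem:net}(b), we may fix a set of $M=\lceil ce^{p(G)R}\rceil$ shapes in $\Gamma\cap\Omega_R$.

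Let $u$ be an integer with $N^{1/4}\le u\le\sqrt N$, and put $v=(u\ln^2N)^d$. Consider the labels $E\in\cE_v$ that have one of these shapes and satisfy $\Lambda E\subset Q_{hu}$. Since $e^R\le\sqrt{\ln N}$, each contains a ball of radius $cu\ln^{3/2}N$ and has diameter at most $Cu\ln^{5/2}N$. Their number is therefore comparable to $M(hu)^d/v$, which is at most a power of $\ln N$.

Using (i), choose for each such label a body $A\in\cA$ with $E\subset A\subset\Lambda E$. We call these bodies the \emph{candidates at scale $u$}. Candidates that come from different labels are counted as different.

\begin{lemma}\label{lem:onescale}
For large $N$ there is a random packing of $Q_{hu}$ by good candidates at scale $u$ whose expected volume is at least $(\ln N)^{-1+\epsilon/2}(hu)^d$.
\end{lemma}

\begin{proof}
Fix a candidate $A$ of shape $g$. By (\ref{vol}), it meets at most $Ce^{t(g^{-1}g')}$ candidates of shape $g'$. Hence it meets at most $CMe^{2R}\le Ce^{PR}$ candidates in all.

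Call $A'$ \emph{close} to $A$ if $|A\cap A'|>\eta v$. By (\ref{vol}), this forces $t(g^{-1}g')\le\ln(C/\eta)$. So by Lemma \ref{lem:net}(c), the number of close candidates is at most some constant $K_\eta$.

Since $A$ contains a large ball, $S(A)$ has variance $(1+o(1))|A|$. For each of the three processes, the Berry--Esseen theorem approximates the distribution function of $S(A)/\sqrt{|A|}$ by a Gaussian one, with error $O(v^{-1/2})=O(N^{-1/4})$. Thus, uniformly,
\begin{equation}\label{one}
\PP[A\text{ is good}]=\exp\big(-y^2/2+o(\ell)\big).
\end{equation}
If $A'$ is not close to $A$, then $S(A)/\sqrt{|A|}+S(A')/\sqrt{|A'|}$ has variance between $1$ and $2+2\eta$. The same approximation gives
\[
\PP[A\text{ and }A'\text{ are good}]\le\exp\Big(-\frac{y^2}{1+\eta}\Big)+O(N^{-1/4})\le2e^{-(1-\eta)y^2}.
\]
We have $PR-y^2/2+\eta y^2\le-\eta P\ell/2$. Summing over the candidates $A'\ne A$ that meet $A$, we conclude for large $N$ that
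\[
\sum_{A'}\PP[A\text{ and }A'\text{ are good}]\le(K_\eta+1)\,\PP[A\text{ is good}].
\]

Mark each good candidate independently with probability $q=1/(2K_\eta+2)$, and keep the marked candidates that meet no other marked one. The result is a packing. It contains $A$ with probability at least $(q/2)\PP[A\text{ is good}]$. By (\ref{one}), the expected fraction of $Q_{hu}$ that it covers is at least
\[
\exp\big(p(G)R-y^2/2-o(\ell)\big)=\exp\Big(-(1-\epsilon)\ell-\tfrac32\eta\,p(G)\ell-o(\ell)\Big).
\]
Since $\frac32\eta\,p(G)\le\epsilon/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fill}]
Let $u_k=\lceil N^{1/4}\rceil h^k$, for those $k\ge0$ with $u_k\le\sqrt N$. There are at least $c\ln N/\ell$ such $k$. Consider all integer translates of the candidates at these scales. For a cube $Q$, let $F(Q)$ be the largest volume of a packing of $Q$ by good bodies from this collection. For disjoint cubes with integer corners and equal sides, these variables are independent and identically distributed. Put
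\[
f_k=\E[F(Q_{u_k})]/u_k^d\in[0,1].
\]

Suppose that $f_k\le1-4\eta$ and $u_{k+1}\le\sqrt N$. Write $u=u_k$, and divide $Q_{hu}$ into small cubes of side $u$. A candidate $A$ at scale $u$ meets at least $\ln^{2d}N$ small cubes. It meets at most $(1+\eta)|A|/u^d$ of them, because it is convex and contains a ball of radius much larger than $u$. By Hoeffding's inequality and a union bound, with probability at least $1-1/N$ every candidate satisfies
\[
\sum_{Q\cap A\ne\emptyset}F(Q)\le(f_k+\eta)(1+\eta)|A|\le(1-\eta)|A|,
\]
where the sum is over small cubes.

Take an optimal packing of each small cube. On the event just described, insert the packing of Lemma \ref{lem:onescale} and empty the small cubes that it meets. This gains at least $\eta$ times the inserted volume. Off that event, change nothing. Taking expectations, we get
\[
f_{k+1}\ge f_k+\eta\big((\ln N)^{-1+\epsilon/2}-1/N\big).
\]
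For large $N$, this cannot hold for $c\ln N/\ell$ consecutive steps. Hence $f_k>1-4\eta$ for some $k$.

The cube $Q_N$ contains $\lfloor N/u_k\rfloor^d\ge cN^{d/2}$ disjoint integer translates of $Q_{u_k}$, and they fill all but $o(N^d)$ of its volume. By Hoeffding's inequality, their optimal packings have total volume at least $(1-6\eta)N^d\ge(1-\epsilon)N^d$, with the stated probability.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together give Theorem \ref{thm:main}.

\section{A Result for White Noise}

\begin{proof}[Proof of Theorem \ref{thm:white}]
For the lower bound, apply Lemma \ref{lem:fill} to the white noise $A\mapsto N^{d/2}W(A/N)$, with $N=2^m$. Almost surely, for all large $m$, we obtain a packing of $Q_1$ of volume at least $1-\epsilon$. Its members have diameter at most $\sqrt{d/N}$ and volume at least $N^{-d}$, and they satisfy $W(A)>y\sqrt{|A|}$. Since $\Psi$ is increasing on $[0,\infty)$, each member has
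\[
\Psi(W(A))\ge(1-o(1))\frac{y^2|A|}{2\ln\ln N}=(1-o(1))(1-\epsilon)\Big(1+\frac{p(G)}2\Big)|A|.
\]
Letting $\epsilon\to0$ gives the lower bound.

For the upper bound we work in $Q_1$ with bodies of level $-j$. We put $v=2^{-j}$, $L=\ln j$ and $Y(A)=\max\{0,Z(A)-\gamma L\}$. A test is now a triple $(D,\lambda,w)$ with $\lambda\in\R$. It applies to $A$ if $D\subset A$, and its score is $\lambda W(D)-\lambda^2|D|/2-w$.

White noise is independent on disjoint sets. So the proof of Lemma \ref{lem:union} goes through with all tests treated as signed, and it gives $\E[M]\le C2^je^{-z/\gamma_0}$. Hence the largest volume that bodies of level $-j$ with $Z(A)\ge z+1$ can occupy in a packing has expectation at most $Ce^{-z/\gamma_0}$. Summing as in Lemma \ref{lem:excess}, we find that
\begin{equation}\label{whiteexcess}
\sup_\pi\sum_{A\in\pi}|A|\,e^{\theta Y(A)}\I_{Y(A)>0}\to0\quad\text{almost surely as }\delta\to0.
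\end{equation}

Use the tests (T1) and (T2) without truncation, with coefficients $\pm\sqrt{2\gamma L/|D|}$ and $\pm1/b_s$. The terms $\lambda^2|D|/2$ equal $\gamma L$ for (T1), and are at most $2\cdot4^{\beta s}L$ for (T2). Since $\cA$ is countable and $|A\setminus A_s^-|\le4^{-s}v$, almost surely $W(A_s^-)\to W(A)$ for all $A\in\cA$. The calculation in Lemma \ref{lem:small} now gives, for large $j$,
\[
|W(A)|\le x_A:=\big(\sqrt{2\gamma}+C\epsilon\big)\sqrt{|A|L}+CY(A)\sqrt{|A|}.
\]
If $Y(A)\le L$, then $\ln\ln(1/x_A)\sim L$, so $\Psi(x_A)\le(1+o(1))x_A^2/(2L)$. If $Y(A)>L$, then $\Psi(x_A)\le x_A^2\le C|A|Y(A)^2$. Thus for large $j$,
\[
\Psi(W(A))\le(\gamma+C\epsilon)|A|+C|A|\,e^{\theta Y(A)}\I_{Y(A)>0}.
\]
Sum over the packing, use (\ref{whiteexcess}), and let $\epsilon\to0$ and $\gamma\to1+p(G)/2$.
\end{proof}

\section{A Result for the Empirical Process}

\begin{proof}[Proof of Theorem \ref{thm:emp}]
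Put $N=n^{1/d}$; none of our lemmas requires $N$ to be an integer. Let $n'$ be an independent Poisson variable of mean $n$. The points $NU_1,\ldots,NU_{n'}$ form a Poisson process $\Pi$ of unit intensity on $Q_N$. Write $S(A)=\Pi(A)-|A|$. For every packing $\pi$ of $Q_1$,
\[
\sum_{A\in\pi}\big(S(NA)-\nu_n(A)\big)^2\le(n-n')^2,
\]
and the right side has mean $n$. So it suffices to prove the asymptotic for $S$. The lower bound is Lemma \ref{lem:fill}.

For the upper bound, a test is a triple $(D,\lambda,w)$. It applies to $A$ if $D\subset A$ or $\lambda\ge0$, and its score is $\lambda\Pi(A\cap D)-(e^\lambda-1)|D|-w$. In the proof of Lemma \ref{lem:union}, replace each $\phi_l$ by the number $\lambda_l$ and use
\[
\E\Big[\exp\int\Phi\,d\Pi\Big]=\exp\int(e^\Phi-1)\le\exp\sum_l(e^{\lambda_l}-1)|D_l|.
\]
Lemmas \ref{lem:union} and \ref{lem:excess} follow as before. Fix a large level $J$.

For levels $j\ge J$, let $s_1\ge s_0$ be the last index with $b_{s_1}\ge1$. Use (T1), and (T2) for $s\le s_1$, with the coefficients of the previous section. These coefficients are at most $1$ in absolute value, and the one in (T1) tends to zero as $j\to\infty$. For $D\subset A$ the score equals $\lambda S(D)-(e^\lambda-1-\lambda)|D|-w$, so the estimates of Lemma \ref{lem:small} for these tests are unchanged.

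Add the tests with $D=A_{s_1}^+\setminus A_{s_1}^-$, $\lambda=1/b_{s_1}$ and $w=C4^{\beta s_1}$. They give
\[
|S(A\setminus A_{s_1}^-)|\le\Pi(A\cap D)+|D|\le b_{s_1}\big(\gamma L+Y(A)+w\big)+3|D|.
\]
Since $b_{s_1}<4$, we have $|D|\le4^{\beta s_1}Lb_{s_1}^2\le4^{1+\beta s_1}Lb_{s_1}$. So this term also obeys (\ref{link}), and $|S(A)|$ is bounded by the right side of (\ref{small}). By Lemma \ref{lem:excess}, the levels $j\ge J$ contribute at most
\[
\big(2\gamma+C\epsilon+o(1)\big)N^d\ln\ln N.
\]

For levels $j<J$, use the single test $D=\LLambda E$, $\lambda=(J-j)\ln2$, $w=0$. Then $(e^\lambda-1)|D|\le\Lambda^d2^J$, so $\Pi(A)=k$ implies $Z(A)\ge k\lambda-\Lambda^d2^J$. Choose $k_0\ge2\gamma_0$ with $k_0\ln2\ge\Lambda^d2^J+1$. For $k\ge k_0$, Lemma \ref{lem:union} bounds the number of such bodies of level $j$ in any packing by a variable of mean at most
\[
C_JN^d\,2^{(J-j)(1-k/\gamma_0)}.
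\]
Multiplying by $k^2$ and summing over $k\ge k_0$ and $j<J$ gives $O(N^d)$. The bodies with $\Pi(A)<k_0$ add at most $k_0\Pi(Q_N)$ to $\sum\Pi(A)^2$. Finally, $S(A)^2\le\Pi(A)^2+|A|^2$, and $\sum|A|^2\le\Lambda^d2^JN^d$. So the levels below $J$ contribute $O(N^d)$ in probability. Letting $\epsilon\to0$ and $\gamma\to1+p(G)/2$ finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:net}}\label{app:net}

Let $K=G\cap SO(d)$. Let $\mathfrak a$ be a maximal abelian subspace of $\mathfrak p$, and let $\mathfrak a^+$ be a closed Weyl chamber. Products and sums over $\alpha$ run over the positive restricted roots, with multiplicity, so that $\sum_\alpha\alpha(H)=\tau(\ad H)$ on $\mathfrak a^+$. We use two standard facts about real reductive groups \cite{GV,Kn}.

First, $G=K\exp(\mathfrak a^+)K$, and every element of $\mathfrak p$ is $K$-conjugate to an element of $\mathfrak a^+$. The group is unimodular, and its Haar measure can be normalized so that for bi-$K$-invariant $f\ge0$,
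\begin{equation}\label{haar}
\int_Gf=\int_{\mathfrak a^+}f(e^H)\prod_\alpha\sinh\alpha(H)\,dH.
\end{equation}
Second, Harish-Chandra's function $\Xi$ is positive, continuous and bi-$K$-invariant. For some $m$ and all $H\in\mathfrak a^+$, it satisfies
\begin{equation}\label{xi}
\int_K\Xi(gkh)\,dk=\Xi(g)\Xi(h),\qquad\Xi(e^H)\le C(1+\|H\|)^me^{-\tau(\ad H)/2}.
\end{equation}
Note that $t(ke^Hk')=\tau(H)$ and $\|H\|\le\tau(H)$ in the operator norm. Below, $|\cdot|$ denotes Haar measure.

(a) Since $\tau(\ad H)\le p(G)\tau(H)$ and $\kappa>p(G)/2$, formulas (\ref{haar}) and (\ref{xi}) give $\int_{\Omega_R}\Xi\le Ce^{\kappa R}$. The kernel $\I_{\Omega_R}(g^{-1}h)$ is symmetric. As $\Omega_R$ is bi-$K$-invariant, (\ref{xi}) also gives
\[
\int_G\I_{\Omega_R}(g^{-1}h)\,\Xi(h)\,dh=\Xi(g)\int_{\Omega_R}\Xi.
\]
By Schur's test, this kernel has norm at most $Ce^{\kappa R}$ on $L^2(G)$.

Apply this, with $R+2$ in place of $R$, to the indicator of $F\Omega_1$. That set has measure $|\Omega_1|\#F$. Each pair $(g,h)\in F^2$ with $t(g^{-1}h)\le R$ contributes $|\Omega_1|^2$ to the quadratic form, and (a) follows.

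(b) If $\mathfrak p=0$, then $G$ is compact and the claim is trivial. Otherwise choose $H_0\in\mathfrak a^+$ with $\tau(H_0)=1$ and $\tau(\ad H_0)=p(G)$. Fix a closed ball $U$ in the interior of $\mathfrak a^+$. On $RH_0+U$ we have $\tau(H)\le R+C$, and the density in (\ref{haar}) is at least $ce^{p(G)R}$. Together with $|\Omega_1|>0$, this shows that $|\Omega_R|\ge ce^{p(G)R}$ for all $R\ge1$. The sets $g\Omega_2$ with $g\in\Gamma\cap\Omega_R$ cover $\Omega_{R-2}$, which gives (b).

(c) For the elements $h$ in question, the sets $h\Omega_1$ are disjoint and lie in $g\Omega_{R+1}$. \qed

\section{Proof of Theorem \ref{thm:concrete}}\label{app:ex}

We first check (ii). After an affine map we may assume $E=B$. Suppose that two bodies in $B$ are within Hausdorff distance $\eta$. By convexity, they differ only inside the $2\eta$-neighborhood of the boundary of either one, and this neighborhood has volume $O(\eta)$. So it is enough to bound covering numbers in the Hausdorff distance.

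For polytopes with boundedly many facets, and hence boundedly many vertices, these numbers are polynomial in $1/\eta$. The same holds for the affine images of a fixed body. For all bodies in the plane they are at most $\exp(C\eta^{-1/2})$, by Bronshtein's theorem \cite{Br}.

Now write $d=d_1+\cdots+d_k$ and $D=\max d_l$. Let $G$ be the identity component of the block diagonal matrices in $SL_d(\R)$ with these block sizes. If $H\in\mathfrak p$ has eigenvalues $h_1,\ldots,h_d$, then $\tau(\ad H)$ is the sum of $|h_a-h_b|$ over the unordered pairs lying in a common block. Hence
\[
\tau(\ad H)\le(D-1)\sum_a|h_a|=2(D-1)\tau(H).
\]
When $D\ge2$, equality holds if a largest block has eigenvalues $1$ and $-1$ and all other eigenvalues vanish. Thus $2+p(G)=2D$ in all cases.

By John's theorem in each factor, every product of bodies in $\R^{d_1},\ldots,\R^{d_k}$ is comparable to a $G$-ellipsoid in the sense of (i). Conversely, every $G$-ellipsoid is comparable to a product of simplices, to a product of boxes, and to a product of ellipsoids. So products of simplices have constant $2D$.

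The case $k=1$ gives parts (b) and (c) of Theorem \ref{thm:concrete}. The case $k=d$ gives part (a). For integer corners, note that an axis-parallel ellipsoid containing a unit ball is comparable to the smallest integer box around it. \qed

\medskip
Finally, the double cones of Minkowski space are the images of one fixed body under translations, dilations and the group $G=SO_0(1,d-1)$. They therefore form a $G$-class. A nonzero $H\in\mathfrak p$ has a single positive eigenvalue $\tau(H)$, and this is the only positive eigenvalue of $\ad H$, with multiplicity $d-2$. So $p(G)=d-2$, and the constant is $d$.

\end{document}
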